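\documentclass{article}

\usepackage{proof,amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\SL}{\mathop{/}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\Lm}{\boldsymbol{!}\mathbf{L}^{\mathrm{c}}_{/}}
\newcommand{\Lc}{\mathbf{L}^{\mathrm{c}}_{/}}
\newcommand{\CC}{\boldsymbol{!}\mathbf{L}^{\!*}}
\newcommand{\FLc}{\mathbf{FL}_{\mathrm{c}}}
\newcommand{\CONTR}{\mathrm{contr}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\bl}[2]{\langle #1 \rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Undecidability of the Lambek Calculus with\\ Contraction Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
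Kanovich, Kuznetsov, and Scedrov proved that the Lambek calculus becomes
undecidable when it is extended by a modality that allows contraction and
permutation. We show that contraction alone suffices, even if it can merge only
two adjacent copies of a sequence of modal formulae. The modality can be removed
too: the Lambek calculus with the unrestricted contraction rule, that is, the
multiplicative fragment of $\FLc$, is undecidable. The earlier undecidability
proof for $\FLc$, due to Chvalovsk\'y and Hor\v{c}\'{\i}k, uses the additive
connectives. Both our results hold for the fragment with one division and one
variable, with or without Lambek's restriction.
\end{abstract}

\section{The Lambek Calculus Extended by Local Contraction}\label{S:calc}

We take the Lambek calculus~\cite{Lambek1958} with the right division only and
add a unary connective ${!}$. Thus formulae are built from variables using $\SL$
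and ${!}$. The letters $\Gamma, \Delta, \Pi, \Phi, \Theta$ stand for finite
sequences of formulae, and ${!}\Pi$ is obtained by putting ${!}$ on each member
of $\Pi$. Sequents have the form $\Pi \to A$.

The calculus $\Lm$ has the axioms $A \to A$ and four rules:
$$
\infer[(\SL\to)]{\Delta_1, B \SL A, \Gamma, \Delta_2 \to C}
{\Gamma \to A & \Delta_1, B, \Delta_2 \to C}
\qquad
\infer[(\to\SL)]{\Gamma \to B \SL A}{\Gamma, A \to B}
$$
$$
\infer[({!}\to)]{\Delta_1, {!}A, \Delta_2 \to C}{\Delta_1, A, \Delta_2 \to C}
\qquad
\infer[(\CONTR_!)]{\Delta_1, {!}\Pi, \Delta_2 \to C}
{\Delta_1, {!}\Pi, {!}\Pi, \Delta_2 \to C}
$$
All antecedents must be non-empty (Lambek's restriction). There is no
permutation, no weakening, and no cut. Contraction is {\em local:} the two
copies of ${!}\Pi$ have to be adjacent.

Our second calculus, $\Lc$, has no modality. It consists of the axioms, the two
rules for $\SL$, and the rule
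$$
\infer[(\CONTR).]{\Delta_1, \Pi, \Delta_2 \to C}{\Delta_1, \Pi, \Pi, \Delta_2 \to C}
$$
The {\em full Lambek calculus with contraction,} $\FLc$ (see~\cite{ChvHor}),
extends $\Lc$ with empty antecedents, cut, the left division $\BS$, the product,
the multiplicative constants, and the additive connectives $\wedge$ and $\vee$.

We treat these calculi and their extensions together, by means of language
models. A {\em square} is a word $yy$ with $y$ non-empty, and a word is
{\em square-free} if none of its factors is a square. A {\em contraction} of
words is a step
$$
xyyz \rhd xyz \qquad (y \ne \eps).
$$
A language $Y$ is {\em closed} if $w \in Y$ and $w \rhd w'$ imply $w' \in Y$.
For languages over an alphabet $\Xi$ put
$Y \SL Z = \{ w \in \Xi^* \mid wZ \subseteq Y \}$. A {\em model} assigns a closed
language $\sem{p} \subseteq \Xi^*$ to each variable $p$. We then put
$$
\sem{B \SL A} = \sem{B} \SL \sem{A}, \qquad \sem{{!}A} = \sem{A}.
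$$
A sequent $A_1, \dots, A_n \to B$ is {\em true} in the model if
$\sem{A_1} \cdots \sem{A_n} \subseteq \sem{B}$. It is {\em valid} if it is true
in all models.

\begin{theorem}\label{Th:main}
The derivability problems for $\Lm$ and $\Lc$ are undecidable. More generally,
suppose that a calculus derives all theorems of one of these two systems, and
that all its theorems in the language of that system are valid. Then its
derivability problem is $\Sigma^0_1$-hard. Moreover, this holds already for
sequents with one variable and no connectives other than $\SL$ and, in the modal
case,~${!}$.
\end{theorem}

The validity condition is met by the usual extensions. Let $(\to{!})$ be the
rule that infers ${!}\Pi \to {!}B$ from ${!}\Pi \to B$.

\begin{lemma}\label{L:sound}
Every sequent in the language $\{\SL, {!}\}$ that is derivable in $\FLc$ with
the rules $({!}\to)$ and $(\to{!})$ is valid.
\end{lemma}

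\begin{proof}
Interpret $\BS$ symmetrically to $\SL$, and $\wedge$ and $\vee$ as intersection
and union. Interpret the unit as $\{\eps\}$, the constant $0$ as any closed
language, and $A \cdot B$ as the least closed language containing
$\sem{A}\sem{B}$. If $Y$ is closed, then so is $\{ y \mid xyz \in Y \}$ for all
words $x$ and $z$. It follows that every formula denotes a closed language and
that the left rule for the product preserves truth. The rule $(\CONTR)$ preserves
truth because $\sem{C}$ is closed. For cut and the remaining logical rules this
is immediate from the definitions.
\end{proof}

\begin{corollary}\label{Cor:main}
The derivability problem is $\Sigma^0_1$-complete for each of the following
calculi, already in one variable:
\begin{enumerate}
\item $\Lm$, and its extensions by any of the following: empty antecedents, cut,
$(\to{!})$, further connectives of $\FLc$;
\item the Lambek calculus with product, cut, $({!}\to)$, $(\to{!})$, and local
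contraction of single formulae (from ${!}A, {!}A$ to ${!}A$);
\item $\Lc$, and every fragment of $\FLc$ that contains a division; in
particular, its multiplicative and implicational fragments.
\end{enumerate}
\end{corollary}

\begin{proof}
All these calculi are recursively enumerable, and Lemma~\ref{L:sound} applies to
them. Hence items 1 and 3 follow from Theorem~\ref{Th:main} (for $\BS$, by
symmetry). For item~2 we derive $(\CONTR_!)$. Let $D$ be the product of the
members of ${!}\Pi$. Then ${!}\Pi \to {!}D$ is derivable. From
$\Delta_1, {!}\Pi, {!}\Pi, \Delta_2 \to C$ we get
$\Delta_1, {!}D, {!}D, \Delta_2 \to C$, contract ${!}D$, and apply cut.
\end{proof}

\section{Examples and Motivations}\label{S:examples}

Kanovich, Kuznetsov, and Scedrov~\cite{KKS2016} proved undecidability of the
calculus $\CC$, whose modality allows contraction and permutation, and of its
fragment with one division. This modality is used in linguistics for parasitic
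gaps, where one noun phrase fills several positions in a clause. Together with
Nigam~\cite{KKNS}, they later showed that permutation can be omitted if
contraction is {\em non-local,} that is, if it merges two copies of ${!}A$ at any
distance. The rule $(\CONTR_!)$ is derivable in both of these systems. In both
proofs a modal formula that encodes a rewriting rule is carried to the place
where the rule is applied. Local contraction cannot do this.

For $\Pi = A_1, \dots, A_n$, let $B \SL (\Pi)$ abbreviate
$(\dots(B \SL A_n) \SL \dots) \SL A_1$. This is the formula that yields $B$ when
it is followed by $\Pi$.

\begin{example}\label{Ex:perm}
The sequent $s \SL (p, q), {!}q, {!}p \to s$ is derivable in $\CC$, but it is not
valid. Take $\sem{p} = \{a\}$, $\sem{q} = \{b\}$, and $\sem{s} = \{ab\}$. Then
$\eps \in \sem{s \SL (p,q)}$, while $ba \notin \sem{s}$.
\end{example}

\begin{example}
The sequent $s \SL (p, q, p, q), {!}p, {!}q \to s$ is derivable in $\Lm$ by
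contracting the sequence ${!}p, {!}q$. By the proof of Corollary~\ref{Cor:main},
it is also derivable from contraction of single formulae, using product and cut.
Local contraction of single formulae does not admit cut
elimination~\cite{KKNS}. Contraction of sequences is one of the remedies studied
by Valinkin~\cite{Valinkin}.
\end{example}

Without the modality, contraction together with exchange gives decidable
logics~\cite{Kripke,KirOno}. In the absence of exchange,
Hor\v{c}\'{\i}k~\cite{Horcik} proved that derivability {\em from hypotheses} in
$\FLc$ is undecidable. Chvalovsk\'y and Hor\v{c}\'{\i}k~\cite{ChvHor} then proved
undecidability of $\FLc$ itself, by an encoding that uses $\wedge$ and $\vee$. To
our knowledge, the question remained open for the fragments without additives,
both for $\FLc$ and for the modality with local contraction of sequences.

In~\cite{Horcik} and~\cite{ChvHor} data are stored in square-free words, so that
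contraction cannot damage them. We borrow this idea. In our construction,
however, contraction also performs the computation.

\begin{example}
Let $u, v, u', v'$ be square-free words without brackets, and let
$\langle$, $\rangle_0$, $\rangle_1$ be three new letters. The word
$$
\bl{u}{0}\, \bl{v}{1}\, \bl{u'}{0}\, \bl{v'}{1}
$$
can be contracted if and only if $u = u'$ and $v = v'$. Thus one contraction
compares two pairs of arbitrarily long words. We use it to check a guessed
configuration of a machine against a computed one.
\end{example}

\begin{remark}
By Example~\ref{Ex:perm}, Theorem~\ref{Th:main} does not apply to $\CC$ itself.
Combined with~\cite{KKS2016}, it shows that a modality with contraction of
sequences makes the one-division calculus undecidable whether or not it also
allows permutation.
\end{remark}

\section{Stack Systems with Contraction}\label{S:stack}

A {\em stack system} $\Sc$ consists of a finite alphabet $\Omega$, a non-empty
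start word $w_0$, and finitely many rules $y \Rightarrow x$, where $x$ and $y$
are non-empty words. Its language $\Gen(\Sc)$ is the least {\em closed} language
that contains $w_0$ and, for each rule $y \Rightarrow x$, contains $Wx$ whenever
it contains $Wy$. So rules act only at the right end of a word, while
contractions may occur anywhere. Without contractions the language would be
regular~\cite{Buchi}.

\begin{theorem}\label{Th:stack}
For every recursively enumerable set $M$ of positive integers there exist a stack
system $\Sc$ and a computable sequence of words $w_1, w_2, \dots$ such that
$$
m \in M \quad\text{iff}\quad w_m \in \Gen(\Sc).
$$
\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma}\label{L:words}
Let $W \rhd W'$.
\begin{enumerate}
\item $W'$ has the same first and last letters as $W$, and every pair of adjacent
letters of $W'$ also occurs as such a pair in $W$.
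\item For every homomorphism $h$, either $h(W) = h(W')$ or $h(W) \rhd h(W')$.
\item Let $t$ be a suffix of $W$ whose first letter occurs in $t$ only once. Then
$W'$ ends with $t$ or with a word $t'$ such that $t \rhd t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W = xyyz$ and $W' = xyz$. Item~1 holds because $xy$ is a prefix and $yz$ is
a suffix of both words. Item~2 is clear. In item~3, the suffix $t$ cannot start
inside the first copy of $y$, since its first letter would recur in the second
copy. So either $t$ is a suffix of $yz$, and hence of $W'$, or $t = x'yyz$ and we
take $t' = x'yz$.
\end{proof}

A {\em two-stack machine} has a finite alphabet $\Sigma$, a finite set of states
$Q$ with two distinct states $q_0$ and $q_f$, and finitely many instructions
$(q, \alpha, q', \beta)$, where $q, q' \in Q$ and $\alpha, \beta \in \Sigma^*$.
Such an instruction allows the steps
$$
(q, v, w\alpha) \vdash (q', w\beta, v) \qquad (v, w \in \Sigma^*).
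$$
That is, it rewrites the top of one stack and exchanges the two stacks.
Instructions with $\alpha = \beta = \eps$ only exchange them, so these machines
can be programmed as ordinary nondeterministic automata with two pushdown stores.
A configuration is {\em reachable} if it can be reached from $(q_0, \eps, \eps)$.

\begin{lemma}\label{L:machine}
For every recursively enumerable set $M$ of positive integers there exist a
two-stack machine and a computable sequence of words $u_1, u_2, \dots$ such that
\begin{enumerate}
\item in every reachable configuration both stacks are square-free;
\item $(q_f, u_m, \eps)$ is reachable if and only if $m \in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the homomorphism $a \mapsto abc$, $b \mapsto ac$, $c \mapsto b$.
The words $\theta^n(a)$ have unbounded length, and each is a prefix of the next.
By a theorem of Thue, they are all square-free (see~\cite[Chapter~2]{Lothaire}).
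Let $\tau_m$ be their common prefix of length $m$.

Take a nondeterministic Turing machine $\mathcal{T}$ with tape cells
$1, 2, \dots$ that starts at cell~1 of the blank tape, accepts only when the tape
is blank again, and can accept at cell $m$ if and only if $m \in M$. Let $\Sigma$
consist of a bottom marker $\$$ and the pairs $(x, \gamma)$, where
$x \in \{a,b,c\}$ and $\gamma$ is a tape symbol. We identify $x$ with
$(x, \text{blank})$ and put $u_m = \$\tau_m$.

The two-stack machine first writes $\$a$ on the first stack and $\$$ on the
second. Then it repeats the following any number of times. It pops the letters
above $\$$ from the first stack, and for each popped letter $x$ pushes the mirror
image of $\theta(x)$ onto the second stack. After that it moves the letters back,
one by one. After $n$ repetitions the first stack contains $\$\theta^n(a)$.

Next it treats the letters of $\theta^n(a)$ as the first cells of the tape. It
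keeps the cells up to and including the scanned one on the first stack, and the
others, in reverse order, on the second. It moves to cell~1 and simulates
$\mathcal{T}$, changing only the second components of letters. It gets stuck if
$\mathcal{T}$ needs more cells. If $\mathcal{T}$ accepts with $u$ on the first
stack, the machine empties the second stack and enters the configuration
$(q_f, u, \eps)$. Since $n$ can be arbitrarily large, item~2 holds.

At every moment each stack contains $\$$ at most once, at the bottom. The first
components of its other letters form a factor of some $\theta^n(a)$ or the mirror
image of such a factor. This gives item~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:stack}]
Take the machine from Lemma~\ref{L:machine}. The alphabet $\Omega$ consists of
$\Sigma$, an opening bracket $\langle$, three closing brackets $\rangle_j$, and
the {\em control letters} $q$, $g_j$, and $r_{q,j}$. Here $q \in Q$, and all
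indices $j$ are taken modulo~3. The start word is $\langle\, g_0$. For all $j$,
all $a \in \Sigma$, and all $q \in Q$ we have the rules
\begin{gather*}
g_j \Rightarrow a\, g_j, \qquad
g_j \Rightarrow {\rangle_j}\, \langle\, g_{j+1}, \qquad
g_j \Rightarrow {\rangle_j}\, \bl{\,}{j+1}\, \bl{\,}{j+2}\, q_0, \\
r_{q,j} \Rightarrow a\, r_{q,j}, \qquad
r_{q,j} \Rightarrow {\rangle_j}\, q.
\end{gather*}
For all $j$ and each instruction $(q, \alpha, q', \beta)$ we also have the rule
$$
\alpha\, {\rangle_j}\, q \Rightarrow \beta\, {\rangle_{j-2}}\, \langle\, r_{q', j-1}.
\eqno(*)
$$
Finally, put $w_m = \bl{u_m}{0}\, \bl{\,}{1}\, q_f$.

A {\em block} is a word $\bl{u}{j}$ with $u \in \Sigma^*$. The {\em index
sequence} of a word lists the indices of its closing brackets from left to right.
A pair of adjacent indices is {\em ascending} if it has the form $j, j+1$. A
{\em history} is a non-empty concatenation of blocks in which all pairs of
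adjacent indices are ascending. An {\em initial word} is a word $Hq_0$, where $H$
is a history of at least three blocks, the first block has index~0, and the last
two blocks are $\bl{\,}{j-1}\bl{\,}{j}$ for some $j$. A {\em move} is a step
$$
W \alpha\, {\rangle_j}\, q \;\longmapsto\;
W \beta\, {\rangle_{j-2}}\, \bl{v'}{j-1}\, q',
$$
where $(q, \alpha, q', \beta)$ is an instruction and $v' \in \Sigma^*$ is
arbitrary.

Every generated word contains exactly one control letter, in the last position,
so this letter never belongs to a square. All rules except $(*)$ replace only the
control letter. Hence a contraction that is followed by such a rule can be
performed after that rule instead. In generating a word that ends with a letter
of $Q$, we may therefore assume that contractions occur only when the control
letter is in $Q$. Consequently, {\em $w_m \in \Gen(\Sc)$ if and only if $w_m$ can
be obtained from an initial word by moves and contractions.}

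\medskip
\fbox{$\Rightarrow$}
Let $m \in M$. A run leading to $(q_f, u_m, \eps)$ has the form
$$
(q_0, z_1, z_0) \vdash (q_1, z_2, z_1) \vdash \dots \vdash (q_n, z_{n+1}, z_n),
$$
where $n \ge 1$, $z_0 = z_1 = z_n = \eps$, $z_{n+1} = u_m$, and $q_n = q_f$. For
$0 \le t \le n$ put
$$
H_t = \bl{z_{n+1}}{0}\, \bl{z_n}{1} \dots \bl{z_t}{n+1-t}.
$$
Then $H_0 q_0$ is an initial word and $H_n q_n = w_m$. Let $t < n$ and
$j = n+1-t$. The history $H_{t+1}$ ends with
$\bl{z_{t+2}}{j-2} \bl{z_{t+1}}{j-1}$. A move with $v' = z_{t+1}$, followed by a
contraction, gives
$$
H_t\, q_t = H_{t+1} \bl{z_t}{j}\, q_t \;\longmapsto\;
H_{t+1} \bl{z_{t+2}}{j-2} \bl{z_{t+1}}{j-1}\, q_{t+1} \;\rhd\; H_{t+1}\, q_{t+1}.
$$
Hence $w_m \in \Gen(\Sc)$.

\medskip
\fbox{$\Leftarrow$}
We show that every word obtained from an initial word by moves and contractions
is of one of the following three kinds, for some $j$.
\begin{itemize}
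\item[(I)] $H \bl{u}{j-1} \bl{v}{j}\, q$, where $H \bl{u}{j-1} \bl{v}{j}$ is a
history and $(q,u,v)$ is reachable.
\item[(II)] $H \bl{v}{j} \bl{u}{j-1} \bl{v'}{j}\, q$, where $H \bl{v}{j}$ is a
history, $v' \in \Sigma^*$, and $(q,u,v)$ is reachable.
\item[(III)] A word whose index sequence ends with $j+1,\ j,\ j-1,\ j$.
\end{itemize}
In (I) and (II) the word $H$ may be empty. The claim is sufficient. Indeed, $w_m$
has only two closing brackets, so it can only be of kind~(I). Then
$(q_f, u_m, \eps)$ is reachable, and $m \in M$.

Initial words are of kind (I). A move applied to a word of kind (I) has the form
$$
H \bl{v}{j-1} \bl{w\alpha}{j}\, q \;\longmapsto\;
H \bl{v}{j-1} \bl{w\beta}{j-2} \bl{v'}{j-1}\, q',
$$
where $(q, v, w\alpha)$ is reachable. Then so is $(q', w\beta, v)$, and the result
is of kind (II). In a word of kind (II) or (III) the index sequence ends with
$j,\ j-1,\ j$. After a move it ends with $j,\ j-1,\ j-2,\ j-1$, so the result is
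of kind (III).

It remains to consider contractions. The sequence $j+1,\ j,\ j-1,\ j$ is
square-free, and its first member occurs in it only once. By items 2 and 3 of
Lemma~\ref{L:words}, contractions preserve kind (III).

Now let $xyyz \rhd xyz$, where $xyyz$ is of kind (I) or (II). The square $yy$
does not contain $q$. Let $\mu$ be the index sequence of $y$.

{\bf Case 1:} $\mu$ is empty. Any two opening brackets are separated by a closing
one, so $y$ contains no brackets at all. Thus $yy$ lies inside one block. This is
not one of the displayed blocks containing $u$ and $v$, because these words are
square-free by Lemma~\ref{L:machine}. The kind of the word is preserved.

{\bf Case 2:} $\mu$ is non-empty, and all adjacent pairs in $\mu\mu$ are
ascending. Then the length of $\mu$ is a positive multiple of~3. In kind (II) it
follows that all closing brackets of $yy$ belong to the history $H\bl{v}{j}$,
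since only two closing brackets come after the non-ascending pair. In either kind
the suffix $yz$ contains at least three closing brackets of the history. So it
contains all the displayed blocks in full, and they survive the contraction.
By item~1 of Lemma~\ref{L:words}, the new word is again a concatenation of blocks
followed by $q$. Its index sequence is obtained by deleting one copy of $\mu$, so
the indices of the history are still ascending. The kind of the word is
preserved.

{\bf Case 3:} $\mu\mu$ contains a non-ascending pair. Then the word is of kind
(II), and this is its only non-ascending pair, $j,\ j-1$. Being unique, the pair
cannot lie inside a copy of $\mu$, so it lies at the junction of the two copies.
Thus $\mu$ ends with $j$, and the second copy of $\mu$ starts with the second
last index of the word. Hence the second copy of $y$ contains the last closing
bracket. It ends with this bracket, since it does not contain $q$. Then the first
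copy of $y$ also ends with a closing bracket, namely that of $\bl{v}{j}$.
Therefore $y = \bl{u}{j-1} \bl{v'}{j}$, and $H \bl{v}{j}$ ends with $y$. This
means that $v' = v$ and $H = H' \bl{u}{j-1}$. The contracted word is
$H' \bl{u}{j-1} \bl{v}{j}\, q$, which is of kind~(I).
\end{proof}

\section{Undecidability of $\Lm$ and $\Lc$}\label{S:undec}

We now encode stack systems by sequents. Let $\Sc$ have the start word $w_0$ and
the rules $y_i \Rightarrow x_i$, where $1 \le i \le k$. We assume that every rule
is applicable to some word of $\Gen(\Sc)$, since deleting the other rules does
not change the language. We regard the letters of $\Omega$ as variables, and
words as sequences of variables. With one more variable $s$, put
$$
D_i = s \SL ({!}y_i), \qquad R_i = s \SL (D_i, x_i), \qquad K = s \SL (s, s),
$$
$$
\Theta_i = {!}R_i, {!}D_i, {!}x_i, \qquad
\Phi = {!}K, \Theta_1, \; {!}K, \Theta_2, \; \dots, \; {!}K, \Theta_k.
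$$
The formula $R_i$ applies the $i$-th rule. The other members of $\Phi$ serve to
dispose of unused copies of $R_i$, which cannot be removed by weakening.

We also define a model $\mathfrak{M}_\Sc$. Its alphabet is
$\Xi = \Omega \cup \{\bot\}$, where $\bot$ is a new letter, and
$$
\sem{a} = \{a\} \quad (a \in \Omega), \qquad
\sem{s} = \Xi^* \bot\, \Gen(\Sc).
$$
The language $\sem{s}$ is closed. To see this, apply item~3 of
Lemma~\ref{L:words} to the suffix that starts at the last occurrence of $\bot$,
and use that $\Gen(\Sc)$ is closed.

\begin{theorem}\label{Th:encode}
For $w \in \Omega^*$ consider the sequent
$$
\Phi,\ s \SL (w_0),\ {!}w \to s.
$$
If $w \in \Gen(\Sc)$, this sequent is derivable in $\Lm$. If
$w \notin \Gen(\Sc)$, it is false in $\mathfrak{M}_\Sc$. In both cases all its
subformulae denote non-empty languages in $\mathfrak{M}_\Sc$.
\end{theorem}

\begin{proof}
\fbox{$w \in \Gen(\Sc)$}
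Call a sequence $\Gamma$ {\em accepted} if $\Gamma \to s$ is derivable in $\Lm$.
Repeated use of $(\SL\to)$ shows that $s \SL (A_1, \dots, A_n), \Gamma_1, \dots,
\Gamma_n$ is accepted whenever all the sequents $\Gamma_l \to A_l$ are derivable.
Also ${!}A \to A$ is derivable for every $A$. Together with $({!}\to)$, this
gives three facts.
\begin{itemize}
\item[(A)] If $\Gamma$ is non-empty and $\Gamma, {!}y_i$ is accepted, then
${!}R_i, \Gamma, {!}x_i$ is accepted. Indeed, $\Gamma \to D_i$ follows by
$(\to\SL)$.
\item[(B)] If $\Gamma_1$ and $\Gamma_2$ are accepted, then so is
${!}K, \Gamma_1, \Gamma_2$.
\item[(C)] $\Theta_i$ is accepted. Hence, by (B), if $\Gamma$ is accepted, then
so is ${!}K, \Theta_i, \Gamma$.
\end{itemize}
From these we derive a fourth one.
\begin{itemize}
\item[(D)] If $\Gamma$ is non-empty and $\Gamma, {!}y_i$ is accepted, then
${!}K, \Theta_i, \Gamma, {!}x_i$ is accepted.
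\end{itemize}
Indeed, the following sequences are accepted in turn:
\begin{align*}
{!}K, {!}K, \Theta_i, \Theta_i, \Gamma, {!}y_i
  &\qquad \text{by (C) and (B),}\\
{!}R_i, {!}K, {!}K, \Theta_i, \Theta_i, \Gamma, {!}x_i
  &\qquad \text{by (A),}\\
{!}K, \Theta_i, {!}R_i, {!}K, {!}K, \Theta_i, \Theta_i, \Gamma, {!}x_i
  &\qquad \text{by (C),}\\
{!}K, \Theta_i, {!}R_i, {!}K, \Theta_i, \Theta_i, \Gamma, {!}x_i
  &\qquad \text{contracting ${!}K$,}\\
{!}K, \Theta_i, \Theta_i, \Gamma, {!}x_i
  &\qquad \text{contracting ${!}K, \Theta_i, {!}R_i$,}\\
{!}K, \Theta_i, \Gamma, {!}x_i
  &\qquad \text{contracting $\Theta_i$.}
\end{align*}
The second contraction is possible because $\Theta_i$ begins with ${!}R_i$.

Now we show that $\Phi, s \SL (w_0), {!}w$ is accepted, by induction on the
generation of $w$. The sequence $s \SL (w_0), {!}w_0$ is accepted, and $\Phi$ can
be added on the left by (C). A contraction of words is simulated by
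$(\CONTR_!)$. Finally, suppose that $\Phi, s \SL (w_0), {!}W, {!}y_i$ is accepted.
Add the pieces ${!}K, \Theta_l$ on the left for $l = k, k-1, \dots, 1$, using (D)
for $l = i$ and (C) otherwise. The result is
$\Phi, \Phi, s \SL (w_0), {!}W, {!}x_i$, and we contract $\Phi$.

\medskip
\fbox{Non-emptiness}
The variables denote non-empty languages. Since
$\sem{s}\sem{s} \subseteq \sem{s}$, the empty word belongs to $\sem{s \SL s}$ and
to $\sem{K}$. It also belongs to $\sem{R_i}$. Indeed, $W \in \sem{D_i}$ means that
$Wy_i \in \sem{s}$. Here $y_i$ lies to the right of the last $\bot$, so the
$i$-th rule gives $Wx_i \in \sem{s}$. Up to an outer ${!}$, every other subformula
is $s \SL (t)$ or $s \SL ({!}t)$, where $t$ is a suffix of $w_0$, $x_i$, or $y_i$.
By our assumption on the rules, $t$ is a suffix of a generated word $Wt$. Then
$\bot W$ belongs to $\sem{s \SL (t)} = \sem{s \SL ({!}t)}$.

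\medskip
\fbox{$w \notin \Gen(\Sc)$}
Choose a word in the interpretation of each member of $\Phi$, and let $J$ be
their concatenation. We have $\bot \in \sem{s \SL (w_0)}$. So $J \bot w$ belongs
to the interpretation of the antecedent. It does not belong to $\sem{s}$, because
the part after its last $\bot$ is $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}, except for the claim on one variable]
Let $M$ be a $\Sigma^0_1$-complete set of positive integers. Take $\Sc$ and $w_m$
from Theorem~\ref{Th:stack}, and consider the sequents
$$
\Phi,\ s \SL (w_0),\ {!}w_m \to s \qquad (m = 1, 2, \dots). \eqno(**)
$$
By Theorem~\ref{Th:encode}, such a sequent is derivable in $\Lm$ if $m \in M$, and
is not valid if $m \notin M$. This reduces $M$ to derivability in any calculus
that extends $\Lm$ and satisfies the validity condition. Erasing all occurrences
of ${!}$ turns derivations in $\Lm$ into derivations in $\Lc$, and it does not
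affect truth in a model. So the erased sequents give the reduction for extensions
of $\Lc$. Both $\Lm$ and $\Lc$ satisfy the validity condition by
Lemma~\ref{L:sound}.
\end{proof}

\begin{remark}
The sequents $(**)$ are composed of a fixed finite set of formulae. Without
contraction, the derivable sequents over such a set form a context-free
language~\cite{Pentus}. Furthermore, if we disregard ${!}$, all these formulae
have Horn depth at most~2: denominators inside denominators are variables. This
is the same depth as in~\cite{KKS2016}.
\end{remark}

The formulae $R_i$ are close to those used in~\cite{KKS2016} for the rules of
Buszkowski~\cite{Buszkowski}. Auxiliary formulae that absorb unused hypotheses in
the absence of weakening appear in~\cite{KKS2021}. The difference is that $\Phi$
never has to leave the left end of the antecedent, because a stack system is
rewritten only at its right end.

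\section{The One-Variable Fragment}\label{S:onevar}

For the Lambek calculus without contraction, reductions to one variable are known
(see, {\em e.g.,}~\cite{Kuznetsov}). Here we need a substitution that is
compatible with closed languages. It is built from the formulae
$$
U = p \SL (p \SL p), \qquad E = p \SL (p \SL U), \qquad F = p \SL (U \SL p).
$$
The next lemma says that $E$ can denote a single letter while $F$ denotes an
almost arbitrary closed language, up to three letters that are ignored.

\begin{lemma}\label{L:two}
Let $L \subseteq V^*$ be a closed language that contains two distinct one-letter
words $c$ and $d$. Let $G = \{e,f,g\}$ be disjoint from $V$, and let
$\pi \colon (V \cup G)^* \to V^*$ erase the letters of $G$. Then there is a model
over $V \cup G$ in which $\sem{E} = \pi^{-1}(c)$ and $\sem{F} = \pi^{-1}(L)$.
\end{lemma}

\begin{proof}
Put $T = G^* f e^*$ and $T_0 = e^* \cup T$. Let
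$\sem{p} = X = X_1 \cup X_2 \cup X_3 \cup X_4$, where
$$
X_1 = \pi^{-1}(c), \qquad X_2 = \pi^{-1}(L)\, T, \qquad
X_3 = e^* d, \qquad X_4 = T d\, e^*.
$$
By items 2 and 3 of Lemma~\ref{L:words}, preimages of closed languages under
$\pi$ are closed, and so is $(V \cup G)^* f e^*$. Hence $X_1$, $T$, and
$X_2 = \pi^{-1}(L) \cap (V \cup G)^* f e^*$ are closed. In a word of $X_3$ or $X_4$
the letter $d$ occurs once, so every square lies on one side of it. Hence these
two languages are closed as well, and so is $X$.

Put $Y = X_1 \cup X_2 \cup X_4$. Directly from the definitions,
$G^* Y \subseteq Y$ and $T X \subseteq Y$. Looking at last letters, we also see
that
$$
wd \in X \ \text{ iff }\ w \in T_0, \qquad\qquad wd \in Y \ \text{ iff }\ w \in T.
$$
We now compute six interpretations.
\begin{enumerate}
\item $\sem{p \SL p} = T_0$. We have $T_0 X \subseteq X$. Conversely, $d \in X$,
so $wX \subseteq X$ implies $wd \in X$, whence $w \in T_0$.
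\item $\sem{U} = X \SL T_0 = Y$. The languages $X_1$ and $X_2$ are stable under
right multiplication by $T_0$. Also $X_4 e^* \subseteq X_4$, and
$X_4 T \subseteq X_2$ because $d \in L$. Conversely, let $wT_0 \subseteq X$. Then
$w \in X$ and $we \in X$. No word of $e^* d e$ belongs to $X$, so
$w \notin X_3$.
\item $\sem{p \SL U} = X \SL Y = G^*$. We have $G^* Y \subseteq X$. Conversely,
$fd \in Y$, so $wY \subseteq X$ implies $wfd \in X$, whence
$wf \in T_0 \subseteq G^*$.
\item $\sem{E} = X \SL G^* = \pi^{-1}(c)$. We have $X_1 G^* \subseteq X$.
Conversely, a word of $X$ that ends with $g$ belongs to $X_1$, so $wg \in X$
implies $\pi(w) = c$.
\item $\sem{U \SL p} = Y \SL X = T$. We have $TX \subseteq Y$. Conversely,
$wX \subseteq Y$ implies $wd \in Y$, whence $w \in T$.
\item $\sem{F} = X \SL T = \pi^{-1}(L)$. We have $\pi^{-1}(L)\, T = X_2$.
Conversely, $f \in T$, and a word of $X$ that ends with $f$ belongs to $X_1$ or
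$X_2$. As $c \in L$, it follows that $wf \in X$ implies $\pi(w) \in L$. \qedhere
\end{enumerate}
\end{proof}

Given variables $p_1, \dots, p_n$, define a substitution $\sigma$ by
$$
A_1 = F \SL (E, E), \qquad A_{i+1} = F \SL A_i, \qquad
\sigma(p_i) = F \SL (A_i, A_{n+1}) \qquad (1 \le i \le n).
$$
All these formulae are built from $p$ and $\SL$ only.

\begin{theorem}\label{Th:onevar}
Suppose that a sequent in the variables $p_1, \dots, p_n$ is false in a model in
which all its subformulae denote non-empty languages. Then its image under
$\sigma$ is not valid.
\end{theorem}

\begin{proof}
Let $\Xi$ be the alphabet of the given model, and write $L_A$ for the
interpretation of a formula $A$ in it. Let $V$ consist of $\Xi$ and the new
letters $c, d, a_1, \dots, a_{n+1}$. Put
$$
L = \{ c,\ d,\ a_1 c,\ a_1 cc \} \;\cup\; \{ a_{i+1} a_i \mid 1 \le i \le n \}
\;\cup\; \bigcup_{i=1}^n L_{p_i}\, a_i a_{n+1}.
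$$
This language is closed, because $a_1cc$ contracts only to $a_1c$, and a square in
a word of $L_{p_i} a_i a_{n+1}$ lies in the part from $L_{p_i}$. By inspection,
for $1 \le i \le n$,
$$
L \SL \{cc\} = \{a_1\}, \qquad L \SL \{a_i\} = \{a_{i+1}\}, \qquad
L \SL \{a_i a_{n+1}\} = L_{p_i}.
$$

Take the model that Lemma~\ref{L:two} gives for $L$. Since $\pi$ is a surjective
homomorphism, $\pi^{-1}(Y) \SL \pi^{-1}(Z) = \pi^{-1}(Y \SL Z)$ for all
$Y, Z \subseteq V^*$. Therefore $\sem{A_i} = \pi^{-1}(a_i)$ for $i \le n+1$, and
$\sem{\sigma(p_i)} = \pi^{-1}(L_{p_i})$ for $i \le n$.

If $Y, Z \subseteq \Xi^*$ and $Z$ is non-empty, then $Y \SL Z$ is the same over
$V$ as over $\Xi$. So, by induction, $\sem{\sigma(A)} = \pi^{-1}(L_A)$ for every
subformula $A$ of our sequent. Words over $\Xi$ are fixed by $\pi$. Hence the
words that falsify the sequent in the given model also falsify its image in the
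new one.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Th:main}]
Apply $\sigma$ to the sequents $(**)$, all of which use the same finite set of
variables. If $m \in M$, the image is derivable in $\Lm$, since derivations are
stable under substitution. If $m \notin M$, the image is not valid, by Theorems
\ref{Th:encode} and~\ref{Th:onevar}. Erasing ${!}$ gives the same for $\Lc$, as
before.
\end{proof}

\section{Future Work}

Theorem~\ref{Th:main} cannot be improved in the number of divisions or of
variables. It does leave several neighbouring questions open.

First, consider a modality with local contraction of sequences and weakening, but
without permutation. In this calculus adjacent modal formulae commute, so our
models are not sound for it. On the other hand, modal formulae cannot pass
non-modal ones, so the encoding of~\cite{KKS2016} is not available either. We do
not know whether this calculus is decidable without additives.

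Second, our sequents with many variables have Horn depth~2. For the relevant
modality, applying ${!}$ only to formulae of Horn depth at most~1 gives a
decidable fragment~\cite{DKKF}. It is natural to ask whether $\Lm$ and $\Lc$ are
decidable when all formulae have Horn depth at most~1.

Finally, one can weaken the contraction rule further. Item~2 of
Corollary~\ref{Cor:main} uses the product, and we have not settled the
product-free calculus with cut and local contraction of single formulae. Nor have
we treated the rules that replace $n$ adjacent copies of a sequence by $m$
copies, for $1 \le m < n$ and $n \ge 3$.

\begin{thebibliography}{XX}

\bibitem{Buchi} J. R. B\"uchi. Regular canonical systems. Arch. Math. Logik
Grundlagenforsch., Vol.~6, 1964. P.~91--111.

\bibitem{Buszkowski} W. Buszkowski. Some decision problems in the theory of
syntactic categories. Z. Math. Logik Grundlagen Math., Vol.~28, 1982.
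P.~539--548.

\bibitem{ChvHor} K. Chvalovsk\'y, R. Hor\v{c}\'{\i}k. Full Lambek calculus with
contraction is undecidable. J. Symb. Log., Vol.~81, No.~2, 2016. P.~524--540.

\bibitem{DKKF} S. M. Dudakov, B. N. Karlov, S. L. Kuznetsov, E. M. Fofanova.
Complexity of Lambek calculi with modalities and of total derivability in
grammars. Algebra and Logic, Vol.~60, No.~5, 2021.

\bibitem{Horcik} R. Hor\v{c}\'{\i}k. Word problem for knotted residuated
lattices. J. Pure Appl. Algebra, Vol.~219, No.~5, 2015. P.~1548--1563.

\bibitem{KKNS} M. Kanovich, S. Kuznetsov, V. Nigam, A. Scedrov. Subexponentials
in non-commutative linear logic. Math. Struct. Comput. Sci., Vol.~29, No.~8,
2019. P.~1217--1249. arXiv:1709.03607.

\bibitem{KKS2016} M. Kanovich, S. Kuznetsov, A. Scedrov. Undecidability of the
Lambek calculus with a relevant modality. Proc. Formal Grammar 2015/2016 (LNCS
vol.~9804), Springer, 2016. P.~240--256. arXiv:1601.06303.

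\bibitem{KKS2021} M. Kanovich, S. Kuznetsov, A. Scedrov. The
multiplicative-additive Lambek calculus with subexponential and bracket
modalities. J. Logic Lang. Inf., Vol.~30, 2021. P.~31--88. arXiv:2008.00075.

\bibitem{KirOno} E. Kiriyama, H. Ono. The contraction rule and decision problems
for logics without structural rules. Studia Logica, Vol.~50, 1991. P.~299--319.

\bibitem{Kripke} S. A. Kripke. The problem of entailment (abstract). J. Symb.
Log., Vol.~24, 1959. P.~324.

\bibitem{Kuznetsov} S. Kuznetsov. Lambek grammars with one division and one
primitive type. Logic J. IGPL, Vol.~20, No.~1, 2012. P.~207--221.

\bibitem{Lambek1958} J. Lambek. The mathematics of sentence structure. Amer.
Math. Monthly, Vol.~65, No.~3, 1958. P.~154--170.

\bibitem{Lothaire} M. Lothaire. Combinatorics on Words. Addison-Wesley, 1983.

\bibitem{Pentus} M. Pentus. Product-free Lambek calculus and context-free
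grammars. J. Symb. Log., Vol.~62, No.~2, 1997. P.~648--660.

\bibitem{Valinkin} M. V. Valinkin. Versions of a local contraction subexponential
in the Lambek calculus. Algebra i Logika, Vol.~61, No.~4, 2022. P.~401--423.
English translation in Algebra and Logic, Vol.~61, No.~4, 2022.

\end{thebibliography}
\end{document}
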